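\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\cD}{\mathcal D}
\newcommand{\Dir}{\gamma\!\cdot\!\mathcal D}
\begin{document}

\title{Counting radion instabilities in brane backgrounds with many scalar fields, and a positive energy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study flat two-brane solutions of 5D gravity coupled to any number of scalar fields, with arbitrary field-space metric, bulk potential and brane potentials. The exact numbers of tachyonic and massless scalar modes are obtained from a zero-momentum problem that contains no metric perturbation. When both numbers vanish, we construct a weak fake superpotential near the background trajectory in field space. We then prove that the total energy is non-negative for all spin initial data whose scalar fields stay near that trajectory, with no smallness assumption on the metric. For the massless scalar model of Kim, Kyae and Lee the scalar field may also be arbitrarily large, and no finite change of a brane tension can be self-tuned away.
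\end{abstract}
\maketitle

\section{Introduction}

In the Randall-Sundrum model \cite{rs} the distance between the branes is a modulus, and a bulk scalar field is the standard means of fixing it \cite{gw}. Bulk scalars have also been used in attempts to self-tune the cosmological constant, which typically end in a singularity or a hidden fine-tuning \cite{nogo}. For either purpose, one wants a flat solution such that\\
\indent $\bullet$ the scalar spectrum has no tachyon and no massless radion, and\\
\indent $\bullet$ nonlinear deformations cannot lower the energy.

Kim, Kyae and Lee (KKL) \cite{kkl} examined the first requirement for one massless scalar, dual to a three form field. They found a positive radion spectrum, and concluded that their flat solutions are true minima which cannot self-tune. For one scalar with general potentials, the radion was studied in Ref.~\cite{radion}. Necessary and sufficient conditions for its stability were given by Lesgourgues and Sorbo \cite{ls}, and extended to intermediate branes by Olechowski \cite{ole}.

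For several scalars, the coupled mode equations are known \cite{ag,multi}, and tachyons are excluded in brane-free models generated by a superpotential \cite{ag}. George \cite{george} conjectured that, in domain-wall models with definite parity, negative modes can be counted from the zeros of a matrix of zero-mass solutions. We know of no counterpart of the criteria of Refs.~\cite{ls,ole} for general potentials and more than one field.

The second requirement is usually approached by the spinor method \cite{witten}, which needs a function $W$ that bounds the potential in the way a superpotential does \cite{bt}. The method was applied to noncompact domain walls in Ref.~\cite{fnss}, where the existence of the spinor is assumed, and to supersymmetric two-brane backgrounds in Ref.~\cite{lss}. With several fields, a superpotential built along the background trajectory alone need not say anything about stability \cite{st}. A local $W$ is known to exist around an AdS critical point that strictly satisfies the Breitenlohner-Freedman bound \cite{en}, but that construction concerns constant scalars.

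In this paper we treat both requirements for any number of fields. We first count the tachyons and the massless scalars exactly, with no assumption that the warp factor is monotonic. We then show that a positive spectrum always produces a suitable $W$ near the trajectory, and prove a positive energy theorem, including the existence of the spinor and the case of zero energy. Thus the first requirement implies the second as long as the scalars stay near their background trajectory. In the KKL model this proviso is unnecessary.

Sec.~II describes the models, and Sec.~III counts their scalar modes. The superpotential is constructed in Sec.~IV and used for nonlinear perturbations in Sec.~V. Sec.~VI returns to self-tuning, and Sec.~VII concludes.

\section{Model setup}

We work on the interval and set the 5D Planck mass to one. The scalars $\phi$ take values in an $N$-dimensional Riemannian manifold, whose inner product, gradient, Hessian and curvature are denoted by a dot, $\nabla$, Hess and $\mathcal R$. All given functions are smooth. The action is
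\begin{equation}
S=\int d^5x\sqrt{-g}\Big(\frac R2-\frac12\partial_M\phi\cdot\partial^M\phi-V(\phi)\Big)
+\sum_{i=1}^2\int_{B_i}d^4x\sqrt{-h}\,\big(\Theta-U_i(\phi)\big),
\end{equation}
where $\Theta_{\mu\nu}$ is the extrinsic curvature of the brane $B_i$ with respect to the outward normal. On $B_i$ the scalars are restricted to a submanifold $\mathcal L_i$ of field space. This is the whole space if all fields are $Z_2$ even, and a point if all are odd. The junction conditions are $\Theta_{\mu\nu}-\Theta h_{\mu\nu}=-U_ih_{\mu\nu}$, together with the requirement that the outward derivative of $\phi$ plus $\nabla U_i$ be normal to $\mathcal L_i$.

A flat solution has the form
\begin{equation}
ds^2=\beta^2(y)\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad \phi=\phi_0(y),
\end{equation}
and is regular between branes at $y_1=0$ and $y_2=L$. Put $H=\beta'/\beta$, $v=\phi_0'$, $s_1=-1$ and $s_2=1$, and let $D$ be the covariant $y$ derivative along $\phi_0$. The field equations are
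\begin{gather}
H'=-\tfrac13|v|^2,\qquad 6H^2=\tfrac12|v|^2-V,\qquad Dv+4Hv=\nabla V,\label{bg}\\
3s_iH=U_i,\qquad s_iv+\nabla U_i=0\qquad\text{at }y_i.\label{bgbc}
\end{gather}
Here $U_i$ has been extended off $\mathcal L_i$ so that the last equation holds in all directions. We write $T_i$ for the tangent space of $\mathcal L_i$ at $\phi_0(y_i)$.

The KKL model is the case $N=1$, $V=\Lambda_b$ and $U_i=\Lambda_i/2$, with $\mathcal L_i$ a point $\phi_i$. Indeed, their boundary condition on the radion says that $\delta\phi$ vanishes at both ends. Their one-brane solution has $\Lambda_2=0$. In all their solutions $\beta^4v$ is a nonzero constant.

Differentiating Eq.~(\ref{bg}) gives
\begin{equation}
\beta^{-4}D(\beta^4Dv)=\mathcal Mv+\tfrac43|v|^2v,\qquad
\mathcal M\chi\equiv(\Hess V)\chi-\mathcal R(\chi,v)v.\label{ddv}
\end{equation}
If $v$ and $Dv$ vanish at the same point, $\phi_0$ is constant by uniqueness for Eq.~(\ref{bg}). Otherwise we can write
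\begin{equation}
v=\sigma e,\qquad \Omega\equiv De,
\end{equation}
where $e$ is a smooth unit vector and the signed speed $\sigma$ has only simple zeros. The vector $\Omega$, orthogonal to $e$, is the rate at which the trajectory turns.

\section{Scalar perturbations and radion}

Tensor modes obey $(\beta^4\psi')'=-m^2\beta^2\psi$ with Neumann conditions, so they are never tachyonic. For the scalar modes we use the usual gauge, in which the branes are not bent \cite{kkl,ls,ag}:
\begin{equation}
ds^2=\beta^2(1+2F)\eta_{\mu\nu}dx^\mu dx^\nu+(1-4F)dy^2,\qquad \delta\phi=\chi .
\end{equation}
Both $F$ and $\chi$ are functions of $y$ times a common 4D wave of mass $m$. The normal derivative of $\phi$ changes by $p\equiv D\chi+2Fv$. The $(\mu5)$, $(55)$ and scalar equations are
\begin{gather}
(\beta^2F)'=-\tfrac13\beta^2\,v\cdot\chi,\label{con}\\
\mathcal C\equiv v\cdot p-\chi\cdot Dv-3m^2\beta^{-2}F=0,\label{C}\\
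\mathcal S\equiv\beta^{-4}D(\beta^4p)+2FDv-\tfrac43(v\cdot\chi)v-\mathcal M\chi+m^2\beta^{-2}\chi=0,\label{S}
\end{gather}
with the boundary conditions
\begin{equation}
\chi\in T_i,\qquad s_ip+(\Hess U_i)\chi\perp T_i .\label{bc}
\end{equation}
The remaining Einstein equation follows from the Bianchi identity, and the metric junction condition reduces to Eq.~(\ref{con}). Let $n_-$ and $n_0$ be the numbers of independent modes with $m^2<0$ and $m^2=0$.

We first put this system in a variational form that is regular at the zeros of both $H$ and $v$. Let $\mathcal V$ be the space of pairs $X=(\chi,F)$ in the Sobolev space $\mathsf H^1$ that satisfy Eq.~(\ref{con}) and $\chi(y_i)\in T_i$. With $\beta_i=\beta(y_i)$, define
\begin{align}
\mathcal N&=\int\beta^2\big(|\chi|^2+6F^2\big)dy,\qquad
Q=\int\beta^4q\,dy+\sum_i\beta_i^4\,\Hess U_i(\chi,\chi),\\
q&=|p|^2-4F\chi\cdot Dv+\tfrac43(v\cdot\chi)^2+\chi\cdot\mathcal M\chi .
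\end{align}
For the associated bilinear forms, one integration by parts gives
\begin{equation}
(Q-m^2\mathcal N)(\tilde X,X)=\int\beta^4\big(2\tilde F\mathcal C-\tilde\chi\cdot\mathcal S\big)dy
+\sum_i\beta_i^4\,\tilde\chi\cdot\big(s_ip+(\Hess U_i)\chi\big).\label{var}
\end{equation}
Hence every mode is a stationary point of $Q-m^2\mathcal N$ on $\mathcal V$.

Conversely, let $X$ be stationary. It is smooth by the usual bootstrap for ordinary differential equations. Put $\ell(y)=2\int_0^y\beta^2\mathcal C\,dy$. The choice $\tilde X=(0,\beta^{-2})$ gives $\ell(L)=0$. By Eq.~(\ref{con}), the first term in Eq.~(\ref{var}) then equals $\frac13\int\beta^2\ell\,v\cdot\tilde\chi\,dy$. Stationarity therefore gives Eq.~(\ref{bc}) and $\beta^2\mathcal S=\ell v/3$. On the other hand, Eqs.~(\ref{ddv}) and (\ref{con}) imply the identity $(\beta^4\mathcal C)'=\beta^4v\cdot\mathcal S$. Thus
\begin{equation}
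(\beta^2\ell')'=\tfrac23\beta^2|v|^2\ell,\qquad \ell(0)=\ell(L)=0.\label{ell}
\end{equation}
Multiplying by $\ell$ and integrating shows that $\ell=0$, so $\mathcal C=\mathcal S=0$.

Adding a large multiple of $\mathcal N$ to $Q$ gives a norm equivalent to that of $\mathsf H^1$, because Eq.~(\ref{con}) controls $F'$. The spectrum is therefore real, discrete and bounded below. Moreover, $n_-$ is the index of $Q$, that is, the largest dimension of a subspace on which $Q$ is negative, and $n_0$ is the dimension of its kernel.

Next we eliminate the metric perturbation. As for the adiabatic and entropy modes of multi-field inflation \cite{gwbm}, write $\chi=\xi v+\eta$ with $\eta\perp e$. Then $D\eta=\dot\eta-(\Omega\cdot\eta)e$, where $\dot\eta$ is the part normal to $e$. Define
\begin{equation}
\omega(\chi)\equiv(\xi^2v+2\xi\eta)\cdot Dv=\frac{\sigma'}{\sigma}(e\cdot\chi)^2+2(e\cdot\chi)(\Omega\cdot\chi).
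\end{equation}
By Eq.~(\ref{ddv}), the last two terms of $q$ add up to $\eta\cdot\mathcal M\eta+(\xi^2v+2\xi\eta)\cdot\beta^{-4}D(\beta^4Dv)$. Since $p=(\xi'+2F)v+\xi Dv+D\eta$, we obtain
\begin{align}
q-\beta^{-4}(\beta^4\omega)'&=|(\xi'+2F)v+D\eta|^2-2(\xi'+2F)\,\eta\cdot Dv+\eta\cdot\mathcal M\eta\nonumber\\
&=u^2+|\dot\eta|^2+\eta\cdot\mu\eta,\label{square}
\end{align}
where
\begin{equation}
u\equiv\sigma(\xi'+2F)-2\Omega\cdot\eta,\qquad
\eta\cdot\mu\eta\equiv\eta\cdot\mathcal M\eta-3(\Omega\cdot\eta)^2 .
\end{equation}

Suppose that $v\neq0$ on the branes, and let $z$ be the number of its zeros in the bulk. Let $\mathcal V_0\subset\mathcal V$ be the subspace, of codimension $z$, on which $e\cdot\chi$ vanishes at each zero $y_*$. On $\mathcal V_0$, Hardy's inequality makes $\xi$ square integrable, and hence also $u$. Furthermore $(e\cdot\chi)^2=o(|y-y_*|)$, so $\omega\to0$ at $y_*$. Integrating Eq.~(\ref{square}) gives
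\begin{equation}
Q=\int\beta^4u^2dy+I\quad\text{on }\mathcal V_0,\qquad
I\equiv\int\beta^4\big(|\dot\eta|^2+\eta\cdot\mu\eta\big)dy+\sum_i\beta_i^4\,b_i(\chi_i),\label{I}
\end{equation}
with
\begin{equation}
b_i(\chi)\equiv\Hess U_i(\chi,\chi)+s_i\,\omega(\chi).
\end{equation}
We regard $I$ as a form on triples $(\eta,\xi_1,\xi_2)$ with $\eta\in\mathsf H^1$ and $\chi_i\equiv\xi_iv(y_i)+\eta(y_i)\in T_i$.

The essential point is that $u\in L^2$ and $(\eta,\xi_1,\xi_2)$ can be prescribed independently, in spite of the constraint. On each of the $z+1$ intervals cut out by the zeros of $\sigma$, choose a primitive $\xi_*$ of $(u+2\Omega\cdot\eta)/\sigma$. The dual Hardy inequality gives $\xi_*\in L^2$, so $\sigma\xi_*$ lies in $\mathsf H^1$ and vanishes at the zeros. Set $\xi=\xi_*+\zeta$ and $F=-\zeta'/2$. This reproduces $u$, and Eq.~(\ref{con}) becomes
\begin{equation}
(\beta^2\zeta')'-\tfrac23\beta^2\sigma^2\zeta=\tfrac23\beta^2\sigma^2\xi_*,\qquad \zeta(y_i)=\xi_i-\xi_*(y_i).\label{zeta}
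\end{equation}
This problem has exactly one solution, because Eq.~(\ref{ell}) has only the trivial one. The map $X\mapsto(u,\eta,\xi_1,\xi_2)$ from $\mathcal V_0$ is thus onto. Its kernel $\mathcal K$ comes from step functions $\xi_*$, and is parametrized by the $z$ jumps of $\xi$.

By Eq.~(\ref{I}), $\mathcal K$ is $Q$-orthogonal to $\mathcal V_0$. A nonzero element of $\mathcal K$ has a kink in $\chi$, so it is not a massless mode and cannot be $Q$-orthogonal to all of $\mathcal V$. If $\mathcal K'$ is any complement of $\mathcal V_0$, then $Q$ on $\mathcal K\oplus\mathcal K'$ has the block form $\left(\begin{smallmatrix}0&A\\A^T&*\end{smallmatrix}\right)$ with $A$ invertible. This matrix has $z$ positive and $z$ negative eigenvalues. The $Q$-orthogonal complement of $\mathcal K\oplus\mathcal K'$ is a complement of $\mathcal K$ in $\mathcal V_0$. On it, $Q$ is the direct sum of $I$ and the positive form $\int\beta^4u^2dy$.

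We have shown that {\it for every flat solution with $v\ne0$ on the branes,}
\begin{equation}
n_-=z+\mathrm{ind}\,I,\qquad n_0=\dim\ker I.\label{count}
\end{equation}
If instead $v$ vanishes on a brane, take $\eta=0$ and $F=-\xi'/2$, where $\xi$ solves $(\beta^2\xi')'=\frac23\beta^2|v|^2\xi$ with $\xi=1$ on that brane and $\xi=0$ on the other. Eq.~(\ref{square}) gives $Q=0$, so such a background always has a mode with $m^2\le0$.

Eq.~(\ref{count}) can be evaluated from the $(N-1)$-component equation
\begin{equation}
\ddot\eta+4H\dot\eta=\mu\eta .\label{jac}
\end{equation}
A point $y>0$ is called conjugate, with multiplicity $k$, if $k$ independent solutions vanish at both $0$ and $y$. Let $n_c$ be the number of conjugate points in $(0,L)$, counted with multiplicity. The Morse index theorem \cite{morse} states that $n_c$ is the index of the integral in $I$ on fields vanishing at both ends. If $L$ is not conjugate, each pair $(\chi_1,\chi_2)\in T_1\oplus T_2$ determines one solution of Eq.~(\ref{jac}) with the corresponding end values. These solutions are $I$-orthogonal to the fields vanishing at the ends, and on them $I$ equals
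\begin{equation}
I_\partial(\chi_1,\chi_2)=\sum_i\beta_i^4\big[b_i(\chi_i)+s_i\,\eta\cdot\dot\eta\,(y_i)\big].
\end{equation}
Therefore
\begin{equation}
n_-=z+n_c+\mathrm{ind}\,I_\partial,\qquad n_0=\dim\ker I_\partial,\label{count2}
\end{equation}
where $I_\partial$ is a matrix of size at most $2N$. When $T_1=T_2=0$ one always has $n_-=z+n_c$, and $n_0$ is the multiplicity of $L$.

For $N=1$ there is no $\eta$. Each zero of $v$ gives exactly one tachyon. Each brane on which the field is even gives one more if $b_i<0$, or a massless mode if $b_i=0$. This sharpens the criterion of Ref.~\cite{ls} to a count. The KKL model has $z=0$ and $T_i=0$, so $n_-=n_0=0$. This includes their solutions on which $\beta'$ vanishes, where the factorization used in Ref.~\cite{kkl} is singular.

Two examples show what changes for $N>1$; in both, $T_i=0$. First let $V$ be constant. The trajectory is then a geodesic, $\beta^4\sigma$ is constant, and $I$ is proportional to the second variation of its length. Hence {\it for massless scalars, $n_-$ and $n_0$ are the Morse index and nullity of the geodesic.} On a unit sphere, $N-1$ tachyons appear each time its length passes a multiple of $\pi$.

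Second, take a flat two-field space with polar coordinates $(\varrho,\vartheta)$. Near the unit arc $|\vartheta|\le\sqrt3/2$, let
\begin{equation}
V=\tfrac12-\tfrac23\vartheta^2-(\varrho-1)+\tfrac a2(\varrho-1)^2 .
\end{equation}
Then $\varrho=1$, $\vartheta=y$, $H=-y/3$ is a solution on $|y|\le\sqrt3/2$, with $U_i=-\sqrt3/2$. It has $|\Omega|=1$ and $\mu=a-3$. For $a=1/3$, Eq.~(\ref{jac}) has the nodeless Dirichlet solution $\eta\propto\frac34-y^2$. There is thus a tachyon exactly when $a<1/3$. For $0<a<1/3$ the turning destabilizes a background with nonvanishing $v$, infinitely stiff branes and a transversally convex potential.

\section{Superpotential from the radion spectrum}

Let $W$ be a smooth function on an open region $\mathcal U$ of field space containing the trajectory. Adapting the terminology of Ref.~\cite{en}, we call it a weak superpotential if $W=-3H$ and $\nabla W=v$ on the trajectory, and
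\begin{equation}
\mathcal E\equiv V-\tfrac12|\nabla W|^2+\tfrac23W^2\ge0\ \ \text{on }\mathcal U,\qquad
U_i+s_iW\ge0\ \ \text{on }\mathcal L_i'.\label{weak}
\end{equation}
Here $\mathcal L_i'$ is a neighborhood of $\phi_0(y_i)$ in $\mathcal L_i\cap\mathcal U$. If the trajectory crosses itself, $\mathcal U$ means a tube in its normal bundle, with the metric and potentials pulled back.

Assume that all scalar modes have $m^2>0$. By Sec.~III, $v$ has no zero on $[0,L]$ and $I$ is positive definite. We construct $W$ by the Riccati method of the calculus of variations. For $\delta>0$, let $I_\delta$ be obtained from $I$ by dropping the restrictions $\chi_i\in T_i$ and replacing
\begin{equation}
\mu\to\mu-\delta,\qquad b_i\to\hat b_i\equiv b_i-\delta|\chi|^2+\delta^{-1}\mathrm{dist}(\chi,T_i)^2 .
\end{equation}
This form is positive definite for small $\delta$. Otherwise there would be a sequence $\delta\to0$ and triples with $I_\delta\le0$ and $\int|\eta|^2dy+|\chi_1|^2+|\chi_2|^2=1$. They are bounded in $\mathsf H^1$, so a subsequence converges weakly in $\mathsf H^1$ and uniformly. The limit is nonzero, has $\chi_i\in T_i$, and has $I\le0$, which is a contradiction.

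Fix such a $\delta$. Then $\hat b_i(v)>0$, so $c_i(\eta)\equiv\min_\xi\hat b_i(\xi v+\eta)$ is a well-defined quadratic form. The form $I_\delta$ remains positive when $\hat b_i$ is replaced by $c_i$. Let the matrix $Z(y)$ solve
\begin{equation}
\ddot Z+4H\dot Z=(\mu-\delta)Z,\qquad Z(0)=1,\qquad \dot Z(0)=c_1 .
\end{equation}
If $Z(y_*)w=0$ for some $w\ne0$ and $y_*\le L$, then $\eta=Zw$, continued by zero beyond $y_*$, would make that positive form vanish. So $Z$ is invertible. The matrix $\Pi=\dot ZZ^{-1}$ is symmetric by conservation of the Wronskian. It has $\Pi(0)=c_1$, and evaluating the form on $\eta=Zw$ gives $c_2+\Pi(L)>0$. Consequently
\begin{equation}
\mu-\dot\Pi-4H\Pi-\Pi^2=\delta,\qquad
b_i(\chi)+s_i\,\eta\cdot\Pi\eta\ge\delta|\chi|^2\quad\text{for }\chi\in T_i .\label{ric}
\end{equation}

Continue the background and $\Pi$ slightly beyond the ends. In Fermi coordinates $\phi=\exp_{\phi_0(y)}\eta$ around the trajectory, define
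\begin{equation}
W=-3H(y)+\tfrac12\,\eta\cdot\Pi(y)\eta .\label{W}
\end{equation}
The $yy$ component of the field-space metric is $(\sigma-\Omega\cdot\eta)^2-\eta\cdot\mathcal R(\eta,v)v+O(\eta^3)$. The other components are Euclidean up to $O(\eta^2)$. Using Eq.~(\ref{bg}), we find to second order in $\eta$
\begin{align}
|\nabla W|^2&=\sigma^2+2\sigma\,\Omega\cdot\eta+3(\Omega\cdot\eta)^2+\eta\cdot\mathcal R(\eta,v)v+\eta\cdot(\dot\Pi+\Pi^2)\eta,\nonumber\\
V+\tfrac23W^2&=\tfrac12\sigma^2+\sigma\,\Omega\cdot\eta+\tfrac12\Hess V(\eta,\eta)-2H\,\eta\cdot\Pi\eta .
\end{align}
It follows that
\begin{equation}
\mathcal E=\tfrac12\,\eta\cdot\big(\mu-\dot\Pi-4H\Pi-\Pi^2\big)\eta+O(\eta^3),\label{E2}
\end{equation}
which is non-negative in a thin tube.

On the trajectory $\nabla W=v$. Hence $(\Hess W)v=Dv$, and $\Hess W(\chi,\chi)=\omega(\chi)+\eta\cdot\Pi\eta$. By Eq.~(\ref{bgbc}), $U_i+s_iW$ vanishes together with its gradient at $\phi_0(y_i)$. Its Hessian on $T_i$ is positive by Eq.~(\ref{ric}). This proves Eq.~(\ref{weak}).

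Conversely, if $v$ has no zero, any weak superpotential has the form (\ref{W}) up to $O(\eta^3)$, for some $\Pi$. Then Eq.~(\ref{E2}) gives
\begin{equation}
I=\int\beta^4\big(|\dot\eta-\Pi\eta|^2+\Hess\mathcal E(\eta,\eta)\big)dy+\sum_i\beta_i^4\,\Hess(U_i+s_iW)(\chi_i,\chi_i).
\end{equation}
We conclude that {\it all scalar modes have $m^2>0$ if and only if $v$ never vanishes and there is a weak superpotential with $\Hess\mathcal E$ positive definite normal to the trajectory and $\Hess(U_i+s_iW)$ positive definite on $T_i$.}

In the KKL model a weak superpotential exists on the whole real line:
\begin{equation}
W=U_1\cosh\frac{2(\phi-\phi_1)}{\sqrt3}+\frac{\sqrt3}{2}\,v(0)\sinh\frac{2(\phi-\phi_1)}{\sqrt3}.\label{Wkkl}
\end{equation}
Eqs.~(\ref{bg}) and (\ref{bgbc}) at $y=0$ give $\mathcal E\equiv0$, for any sign of $\Lambda_b$. The flow $\phi'=dW/d\phi$, $H=-W/3$ solves Eq.~(\ref{bg}) with the same initial values as the background, so the two coincide. In particular $U_i+s_iW(\phi_i)=0$.

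\section{Nonlinear perturbations}

We now consider general initial data $(\Sigma,g,K,\phi,\pi)$. Here $\Sigma$ is a connected, complete, four-dimensional spin manifold with boundary $B_1\sqcup B_2$, and it meets the branes orthogonally. The tensor $K$ is $-\frac12$ times the normal time derivative of $g$, and $\pi$ is the normal time derivative of $\phi$. We allow further matter with energy and momentum densities $\rho\ge|j|$ in the bulk and $\rho_i\ge|j_i|$ on the branes.

We use orthonormal indices $A,B=1,\dots,4$ and $a,b=1,2,3$, and the Levi-Civita derivative $D_A$ of $g$. The constraints are
\begin{gather}
R+K^2-K_{AB}K_{AB}=|\pi|^2+|\partial\phi|^2+2V+2\rho,\nonumber\\
D_A(K_{AB}-K\delta_{AB})=-\pi\cdot\partial_B\phi+j_B .\label{constr}
\end{gather}
If $\nu$ is the outward normal of $B_i$ in $\Sigma$ and $\theta$ is its mean curvature, the junction conditions give
\begin{equation}
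\theta=U_i+\rho_i,\qquad K_{\nu a}=-j_{i\,a}.\label{junc}
\end{equation}

One end of $\Sigma$ is $\{r=|x|>r_0\}\times[0,L]$, and on it only the 4D graviton has a long-range field:
\begin{equation}
g=\beta^2\bar g_{ab}(x)dx^adx^b+dy^2+o(r^{-2}),\quad
K=\beta\bar K_{ab}(x)dx^adx^b+o(r^{-2}),\quad \phi=\phi_0+o(r^{-2}).\label{asym}
\end{equation}
The first derivatives of the metric remainder are also $o(r^{-2})$. As usual, $\bar g-\delta=O(r^{-1})$ and $\partial\bar g,\bar K=O(r^{-2})$. With $M_4^2=\int\beta^2dy$, the ADM energy and momentum are the following limits, which we assume to exist:
\begin{equation}
E=\frac{M_4^2}{2}\oint_\infty(\partial_b\bar g_{ab}-\partial_a\bar g_{bb})dS_a,\qquad
P_b=M_4^2\oint_\infty(\bar K_{ab}-\bar K\delta_{ab})dS_a .
\end{equation}
The rest of $\Sigma$ is arbitrary. It may have handles, closed brane components, and other ends such as those behind black hole horizons. We assume that there is a weak superpotential with $\phi(\Sigma)\subset\mathcal U$ and $\phi(B_i)\subset\mathcal L_i'$.

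Let $\gamma_A$ be Hermitian and $\gamma_0$ anti-Hermitian Dirac matrices, with $\gamma_{AB}=\frac12[\gamma_A,\gamma_B]$ and $\alpha_A=\gamma_A\gamma_0$. Following Refs.~\cite{witten,bt,fnss}, define
\begin{gather}
\cD_A=D_A+\mathcal A_A,\qquad \mathcal A_A=\tfrac12K_{AB}\alpha_B+\tfrac16W\gamma_A,\nonumber\\
\lambda=(\gamma_A\partial_A\phi-\gamma_0\pi-\nabla W)\epsilon,\qquad
J_A=-\mathrm{Re}\,\langle\epsilon,\gamma_{AB}\cD_B\epsilon\rangle .
\end{gather}
The matrices $\mathcal A_A$ and $\mathcal B_A\equiv\gamma_{AB}\mathcal A_B=\frac12(K\delta_{AB}-K_{AB})\alpha_B+\frac12W\gamma_A$ are Hermitian. They satisfy $\mathcal A_A\mathcal B_A=\frac14(K^2-K_{AB}K_{AB})+\frac13W^2$. Using $\gamma_{AB}D_AD_B=-R/4$, and then Eq.~(\ref{constr}), we get
\begin{align}
D_AJ_A-|\cD\epsilon|^2+|\Dir\epsilon|^2
&=\langle\epsilon,(\tfrac14R+\mathcal A_A\mathcal B_A-D_A\mathcal B_A)\epsilon\rangle\nonumber\\
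&=\tfrac14|\lambda|^2+\tfrac12\langle\epsilon,(\mathcal E+\rho+j_A\alpha_A)\epsilon\rangle .\label{div}
\end{align}

On $B_i$ we impose
\begin{equation}
\gamma_\nu\epsilon=s_i\epsilon .\label{sbc}
\end{equation}
Local conditions of this kind were used for half-space asymptotics in Ref.~\cite{alm}. Differentiating Eq.~(\ref{sbc}) along $B_i$ gives $\langle\epsilon,\gamma_\nu\gamma_aD_a\epsilon\rangle=\frac12\theta|\epsilon|^2$. Also $\langle\epsilon,\alpha_\nu\epsilon\rangle=0$, because $\alpha_\nu$ anticommutes with $\gamma_\nu$. By Eq.~(\ref{junc}),
\begin{equation}
J_\nu=-\tfrac12\langle\epsilon,(U_i+s_iW+\rho_i+j_{i\,a}\alpha_a)\epsilon\rangle\le0,
\end{equation}
whatever the sign of the tension. So, for a spinor that obeys Eq.~(\ref{sbc}) and vanishes outside the chosen end and a compact set,
\begin{equation}
\oint_\infty J+\|\Dir\epsilon\|^2\ \ge\ \|\cD\epsilon\|^2+\tfrac14\|\lambda\|^2 ,\label{ineq}
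\end{equation}
where $\|\cdot\|$ is the $L^2$ norm on $\Sigma$.

To solve the Dirac equation we need $\|\cD\psi\|$ to control a compactly supported spinor $\psi$ obeying Eq.~(\ref{sbc}). In the end, choose a frame with $e_4$ normal to the surfaces of constant $y$. Write $\psi=\beta^{1/2}\tilde\psi$, and let $\tilde\psi_-$ be the part with $\gamma_4=-1$, which vanishes on both branes. Then
\begin{equation}
\beta^{-1/2}\cD_a\psi=\beta^{-1}\partial_a\tilde\psi-H\gamma_a\tilde\psi_-,\qquad
\beta^{-1/2}\cD_4\psi=\partial_y\tilde\psi+H\tilde\psi_-,\label{end}
\end{equation}
up to terms $O(r^{-1})\partial\tilde\psi+O(r^{-2})\tilde\psi$. Integrating the $\gamma_4=-1$ part of the second equation from $y=0$ bounds $\tilde\psi_-$ in $L^2$. Eq.~(\ref{end}) then bounds all first derivatives of $\tilde\psi$. The three-dimensional Hardy inequality, $\int_{r>r_1}|\tilde\psi|^2r^{-2}\le4\int_{r>r_1}|\partial_r\tilde\psi|^2$, bounds $\tilde\psi/r$, and for large $r_1$ it absorbs the error terms. Any compact region can be joined to the end by paths, along which $\cD\psi$ may be integrated. Hence
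\begin{equation}
\|\psi/r\|_{L^2(r>r_1)}+\|\psi\|_{\mathsf H^1(\Sigma')}\le C(\Sigma')\,\|\cD\psi\|\quad\text{for each compact }\Sigma'\subset\Sigma.\label{hardy}
\end{equation}

Let $\mathcal H$ be the completion of these spinors in the norm $\|\cD\psi\|$. By Eq.~(\ref{ineq}), $\|\cD\psi\|\le\|\Dir\psi\|\le2\|\cD\psi\|$. Thus the operator $\Dir=\gamma_AD_A+\frac12K\gamma_0+\frac23W$ maps $\mathcal H$ onto a closed subspace of $L^2$.

A spinor $\varphi\in L^2$ orthogonal to that subspace is a weak solution of the adjoint problem. This is the same problem with $(W,s_i)\to(-W,-s_i)$, a replacement that leaves Eq.~(\ref{weak}) unchanged. So Eqs.~(\ref{ineq}) and (\ref{hardy}) hold for it too. Since $\gamma_\nu$ anticommutes with $\gamma_\nu\gamma_a$, condition (\ref{sbc}) is elliptic, and weak solutions are smooth up to the boundary \cite{bvp}. By completeness there are compactly supported cutoffs $f_n\to1$ with $\sup|df_n|\to0$. In the adjoint problem $\|\cD(f_n\varphi)\|\le\sup|df_n|\,\|\varphi\|\to0$, so $\varphi=0$ by Eq.~(\ref{hardy}). Therefore $\Dir:\mathcal H\to L^2$ is onto.

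Now take a constant spinor $\epsilon_0=\gamma_4\epsilon_0$. Let $\epsilon_\infty$ equal $\beta^{1/2}\epsilon_0$ at large $r$, cut off by a function of $r$. By Eq.~(\ref{asym}),
\begin{equation}
\cD_a\epsilon_\infty=\beta^{-1/2}\big(\bar D_a+\tfrac12\bar K_{ab}\alpha_b\big)\epsilon_0+o(r^{-2}),\qquad \cD_4\epsilon_\infty=o(r^{-2}),
\end{equation}
and these are square integrable. The factors of $\beta$ cancel in $J$, and the area element supplies $\beta^2dy$. The flux is thus $M_4^2$ times Witten's surface integral \cite{witten} for the data $(\bar g,\bar K)$, which gives $\frac12\langle\epsilon_0,(E+P_a\alpha_a)\epsilon_0\rangle$.

Choose $\psi\in\mathcal H$ so that $\epsilon=\epsilon_\infty+\psi$ satisfies $\Dir\epsilon=0$. We apply Eq.~(\ref{ineq}) with compactly supported approximations of $\psi$ and pass to the limit by Fatou's lemma:
\begin{equation}
\tfrac12\langle\epsilon_0,(E+P_a\alpha_a)\epsilon_0\rangle\ge\|\cD\epsilon\|^2+\tfrac14\|\lambda\|^2 .\label{pos}
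\end{equation}
The $\alpha_a$ act as Pauli matrices on the two-dimensional space of $\epsilon_0$. Hence $E\ge|P|$.

Suppose next that $E=0$ and that $v$ has no zero. Then $\cD_A\epsilon=0=\lambda$ for every $\epsilon_0$. For $\epsilon_0\neq0$ the spinor $\epsilon$ is nonzero, since $\psi/r$ is square integrable and $\epsilon_\infty/r$ is not. Being parallel, these spinors span a plane at each point.

Regard $d\phi=(\pi,\partial_A\phi)$ as a spacetime covector. Where $\nabla W\ne0$, put $n=\nabla W\cdot d\phi/|\nabla W|^2$. Then $\lambda=0$ gives $\gamma(n)\epsilon=\epsilon$. So $n$ is a unit spacelike vector, and the plane is the $+1$ eigenspace of $\gamma(n)$. No nonzero vector annihilates this whole eigenspace. The equation $\lambda=0$, the derivative of $\gamma(n)\epsilon=\epsilon$, and Eq.~(\ref{sbc}) therefore imply
\begin{equation}
d\phi=n\,\nabla W,\qquad \nabla^{(5)}_An=-\tfrac13W(e_A-n_An),\qquad n=s_i\nu\ \text{on }B_i ,\label{rig}
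\end{equation}
where $\nabla^{(5)}$ is the spacetime connection determined by $g$ and $K$.

On the component of $\{\nabla W\ne0\}$ containing the far end, $\phi$ thus lies on one gradient line of $W$. By Eq.~(\ref{asym}) this is the background trajectory, so $\phi=\phi_0(Y)$ with $\partial_AY=n_A$. The function $Y$ has $|dY|\ge1$ and is locally constant on the branes. Follow the vector field $dY/|dY|^2$ from the component of $B_1$ that reaches the end, where $Y=0$. Its speed is at most one, so by completeness a flow line can stop only by meeting $B_2$, transversally. The value of $Y$ on arrival is locally constant and equals $L$ at large $r$, so every line arrives at $Y=L$. The region swept out is open and closed, and hence is all of $\Sigma$.

Finally, the spinors $\beta(Y)^{-1/2}\epsilon$ are parallel for the connection induced on $n^\perp$, which is therefore flat. A local parallel orthonormal frame $t^\mu$ of $n^\perp$ obeys $\nabla^{(5)}_At^\mu=-Ht^\mu_A\,n$ by Eq.~(\ref{rig}). The one-forms $t^\mu/\beta$ on $\Sigma$ are then closed, and locally equal to $dx^\mu$. The map $(x^\mu,Y)$ is a local isometric embedding into the flat solution. It matches the connections and $d\phi$, and so it reproduces $K$ and $\pi$.

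This proves that {\it the initial data specified above satisfy $E\ge|P|$, and, if $v$ has no zero, $E=0$ only when they are locally a spacelike slice of the flat solution.} Combined with Sec.~IV, it shows that {\it every flat solution with a positive scalar spectrum has this property, for data whose scalars stay in a fixed tube around the trajectory and near its end points on the branes.} No bound on the metric, the gradients or the momenta is needed. By Eq.~(\ref{Wkkl}), {\it every KKL solution has this property for all real fields $\phi$ with the given boundary values $\phi_i$.} In particular, this class of data contains no zero-energy bubble into which a KKL vacuum could tunnel.

\section{Self-tuning}

The same function $W$ controls finite changes of the parameters, through a sum rule similar to those of Ref.~\cite{gkl}. Replace $(V,U_i)$ by $(\tilde V,\tilde U_i)$. Consider any regular warped solution of the new model with scalars in $\mathcal U$ and end values in $\mathcal L_i'$, and with 4D Ricci tensor $3\kappa$ times the 4D metric. Its warp factor and scalars obey
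\begin{equation}
H'=-\tfrac13|v|^2-\kappa\beta^{-2},\qquad 6H^2=\tfrac12|v|^2-\tilde V+6\kappa\beta^{-2}.
\end{equation}
With $f=\beta^2\exp(-\frac23\int_0^yW\,dy)$, these equations give
\begin{equation}
\big[f(3H+W)\big]'=f\big[3\kappa\beta^{-2}-\tfrac12|v-\nabla W|^2-\mathcal E-(\tilde V-V)\big].
\end{equation}
Integrating, and using $3s_iH=\tilde U_i$, we find
\begin{equation}
3\kappa\int\frac{f}{\beta^2}\,dy=\sum_if(y_i)\big(\tilde U_i+s_iW\big)+\int f\Big[\tfrac12|v-\nabla W|^2+\mathcal E+\tilde V-V\Big]dy .
\end{equation}
Raising a tension or the bulk cosmological constant by any amount therefore forces $\kappa>0$.

In the KKL model this holds without any restriction on the bulk values of $\phi$. Lowering a tension cannot give a flat solution either. Such a solution would have its own superpotential (\ref{Wkkl}), and the sum rule would then exclude the original one. Hence, {\it at fixed $\phi_2-\phi_1$, any change of one tension removes all flat solutions of the KKL model,} including those far from the original. This is the finite version of the conclusion that Ref.~\cite{kkl} drew from the absence of a massless radion.

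\section{Conclusion}

For flat two-brane backgrounds with any number of scalar fields, Eqs.~(\ref{count}) and (\ref{count2}) give the exact numbers of tachyonic and massless scalars. Tachyons have three sources: zeros of the scalar velocity, conjugate points of the transverse equation, and negative directions of a finite boundary matrix. A positive spectrum is equivalent to the existence of a strict weak superpotential near a trajectory of nonzero velocity, and this in turn implies a nonlinear positive energy theorem. For the KKL solutions the theorem holds for arbitrarily large perturbations, which gives a precise nonlinear meaning to their being true minima.

The energy theorem assumes a spin manifold and the falloff (\ref{asym}). For general potentials it does not cover distant regions of field space, where $V$ can be changed without affecting the spectrum. It is a statement about energy, and does not assert that perturbations decay in time. Intermediate branes, and the spectrum on curved branes, have not been treated.

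\begin{thebibliography}{99}
\bibitem{rs} L. Randall and R. Sundrum, hep-ph/9905221.
\bibitem{gw} W. D. Goldberger and M. B. Wise, hep-ph/9907447; O. DeWolfe, D. Z. Freedman, S. S. Gubser and A. Karch, hep-th/9909134.
\bibitem{nogo} S. F\"orste, Z. Lalak, S. Lavignac and H. P. Nilles, hep-th/0002164; C. Cs\'aki, J. Erlich, C. Grojean and T. Hollowood, hep-th/0004133.
\bibitem{kkl} J. E. Kim, B. Kyae and H. M. Lee, hep-th/0110103.
\bibitem{radion} T. Tanaka and X. Montes, hep-th/0001092; C. Cs\'aki, M. L. Graesser and G. D. Kribs, hep-th/0008151.
\bibitem{ls} J. Lesgourgues and L. Sorbo, hep-th/0310007.
\bibitem{ole} M. Olechowski, arXiv:2408.15343.
\bibitem{ag} S. M. Aybat and D. P. George, arXiv:1006.2827.
\bibitem{multi} M. Toharia, M. Trodden and E. J. West, arXiv:1002.0011; D. Elander and M. Piai, arXiv:1010.1964.
\bibitem{george} D. P. George, arXiv:1102.0564.
\bibitem{witten} E. Witten, Commun. Math. Phys. {\bf 80}, 381 (1981); J. M. Nester, Phys. Lett. A {\bf 83}, 241 (1981); T. Parker and C. H. Taubes, Commun. Math. Phys. {\bf 84}, 223 (1982).
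\bibitem{bt} W. Boucher, Nucl. Phys. B {\bf 242}, 282 (1984); P. K. Townsend, Phys. Lett. B {\bf 148}, 55 (1984).
\bibitem{fnss} D. Z. Freedman, C. N\'u\~nez, M. Schnabl and K. Skenderis, hep-th/0312055.
\bibitem{lss} J.-L. Lehners, P. Smyth and K. S. Stelle, hep-th/0501212.
\bibitem{st} J. Sonner and P. K. Townsend, hep-th/0703276.
\bibitem{en} N. Engelhardt and R. Nally, arXiv:2611.21722.
\bibitem{gwbm} C. Gordon, D. Wands, B. A. Bassett and R. Maartens, astro-ph/0009131.
\bibitem{morse} M. Morse, {\it The Calculus of Variations in the Large} (AMS, 1934); J. Milnor, {\it Morse Theory} (Princeton, 1963), \S15.
\bibitem{alm} S. Almaraz, L. L. de Lima and L. Mari, arXiv:1907.02023.
\bibitem{bvp} R. Bartnik and P. T. Chru\'sciel, math/0307278; C. B\"ar and W. Ballmann, arXiv:1101.1196.
\bibitem{gkl} G. W. Gibbons, R. Kallosh and A. D. Linde, hep-th/0011225.
\end{thebibliography}
\end{document}
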